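\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\begin{document}

\title{Synchronization below the threshold in the Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the continuum limit of the Kuramoto model, the onset of synchronization is usually located by two computations: the linear stability of the uniform state, and the self-consistency equation for partially locked states. We prove that both can miss the onset by an arbitrarily large factor. Take any bounded symmetric unimodal frequency density, with threshold $K_c$, and any coupling $K<K_c$. There is a symmetric analytic density, arbitrarily close to it in $L^1$, for which the uniform state is stable and no partially locked state exists until the coupling is almost $K_c$. Yet at coupling $K$, an open set of initial conditions is attracted to a standing wave. For a perturbation of the arcsine law, standing waves are shown to exist on a long interval of subthreshold couplings. The mechanism is a fifth order interaction between two counter-rotating damped modes, which we compute explicitly.
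\end{abstract}

{\small
\noindent
\textit{Mathematics Subject Classification:} 35Q92, 34C15, 37G40, 35B40, 92B25

\noindent
\textit{Keywords:} Kuramoto model, Landau damping, partially locked states, standing waves, degenerate Hopf bifurcation
}

\section{Introduction}
The Kuramoto model describes $N$ oscillators whose phases $\theta_i\in\T^1=\R/2\pi\mathbb Z$ obey
\[
\frac{d\theta_i}{dt}=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i).
\]
The frequencies $\omega_i$ are sampled from a density $g$, and $K>0$ is the coupling strength. The first question about the model is how large $K$ must be for a collective rhythm to survive in the limit $N\to\infty$, see \cite{A05,K84,S00}.

There are two classical ways to answer it. Kuramoto's way is to look for partially locked states, that is, solutions which are stationary in some rotating frame and have a nonzero order parameter. The other is to linearize the dynamics at the uniform state. For a symmetric unimodal density, both give the threshold $K_c=2/(\pi g(0))$.

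The local theory behind these computations is now well established. Below the linear threshold, the order parameter decays by Landau damping \cite{SMM92}. Fernandez, G\'erard-Varet and Giacomin \cite{FGG16} and Dietert \cite{D16} proved this for the nonlinear equation and small perturbations, see also \cite{BCM16,C15}. The corresponding theorem for partially locked states is in \cite{DFG18}. For large perturbations, damping holds when the coupling is small enough \cite{FGG16}. Dietert \cite{D16} obtained it under the explicit condition $K<2/\|\widehat g\|_{L^1(\R^+)}$, which is sharp for the Gaussian and Cauchy laws.

For general $g$, some smallness assumption on the perturbation is needed, because partially locked states may coexist with a stable uniform state \cite{DF18,M09,OW13,PM09}. Time-periodic standing waves also occur \cite{BPS98,C94,M09}. In the standard bimodal examples, they appear after the uniform state has become unstable. The following question is therefore natural.
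\begin{quote}
Suppose that, for all couplings up to $K$, the uniform state is linearly stable and there is no partially locked state. Does Landau damping hold at coupling $K$ for all smooth initial conditions?
\end{quote}
A positive answer would mean that the two classical computations, taken together, always determine the onset of synchronization.

We show that the answer is negative, and that the error can be an arbitrarily large factor. Counterexamples exist at every coupling $K<K_c$, in every $L^1$ neighborhood of every bounded symmetric unimodal density. The coherent state in these examples is an attractor. We know of no earlier example of this kind. Our densities are not themselves unimodal, and the paper does not settle the conjecture that all solutions approach a stationary state in the symmetric unimodal case.

The proof combines the reduction of Ott and Antonsen \cite{OA08} with an amplitude expansion of the type introduced for this model by Crawford \cite{C94}. Nothing is visible at the usual cubic order, where two counter-rotating modes only shift each other's frequency. At fifth order, the modes of frequencies $\pm\nu$ excite the population at frequencies $\pm3\nu$, and the response feeds back on them. The main point is the sign of this effect. The positivity of the Hilbert transform of $g$ on $\R^+$ excludes all oscillatory instabilities and all rotating states, but it makes this feedback amplifying.

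Section 2 sets the notation. In Section 3, we state and discuss the theorems, and we analyze the two classical criteria. Section 4 derives the amplitude equations. The theorems are proved in Section 5.

\section{Continuum limit of the Kuramoto model}
Let $\rho(t,\cdot,\omega)$ be the probability distribution of the phases of the oscillators of frequency $\omega$. In the continuum limit, it evolves according to
\begin{equation}
\partial_t\rho+\partial_\theta\Big(\big(\omega+K\im(R(t)e^{-i\theta})\big)\rho\Big)=0,\qquad
R(t)=\int_{\T^1\times\R}e^{i\theta}\rho(t,d\theta,\omega)g(\omega)d\omega .
\label{PDE}
\end{equation}
The number $R(t)$ is the order parameter. The Cauchy problem has a unique global weak solution, which is transported by the characteristics \cite{L05}. The uniform state is $\rho=1/2\pi$.

A \emph{partially locked state} is a weak solution of the form $\rho(\theta-\Omega t,\omega)$ with $\Omega\in\R$ and $R\neq0$. No stability or regularity is required of it. A \emph{standing wave} is a time-periodic weak solution whose order parameter is real and not constant.

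Only the product $Kg$ enters the dynamics, so we allow $g$ to have any positive mass during the constructions. Replacing $(g,K)$ by $(\lambda g(\lambda\,\cdot),K/\lambda)$ amounts to a change of time unit.

All densities in this paper are even. With $\widehat g(t)=\int g(\omega)e^{-it\omega}d\omega$, let
\[
\Gamma(\mu)=\int_{\R^+}\widehat g(t)e^{-i\mu t}dt=-i\int_\R\frac{g(\omega)}{\mu-\omega}d\omega,\qquad \im\mu<0 .
\]
On the real axis, we have
\begin{equation}
\Gamma=\pi(g-ih),\qquad\text{where}\quad h(\omega)=\frac1\pi\int_{\R^+}\frac{g(\omega-x)-g(\omega+x)}{x}dx
\label{HILB}
\end{equation}
is the Hilbert transform of $g$, an odd function. The stability criterion of \cite{FGG16} is
\begin{equation}
\Gamma(\mu)\neq 2/K\quad\text{whenever}\quad\im\mu\leq0.
\label{STAB}
\end{equation}

We compactify the frequency axis by writing
\[
\omega=\tan\frac\varphi2,\qquad w=e^{i\varphi}=\frac{1+i\omega}{1-i\omega},\qquad 1+\cos\varphi=\frac2{1+\omega^2}.
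\]
The map $\omega\mapsto w$ sends the upper half plane onto the unit disc. We call an even function $g$ \emph{admissible} if it is a $C^\infty$ periodic function of $\varphi$ which vanishes at $\varphi=\pi$. Equivalently, for some rapidly decreasing real sequence $(b_n)_{n\geq 1}$,
\begin{equation}
g=\sum b_n\big(\cos n\varphi-(-1)^n\big),\quad h=\sum b_n\sin n\varphi,\quad \Gamma=\pi\sum b_n\big(w^{-n}-(-1)^n\big).
\label{SERIES}
\end{equation}
Thus any smooth odd periodic function $h$ defines an admissible $g$. Since $|\cos n\varphi-(-1)^n|\leq n^2(1+\cos\varphi)$, we have
\begin{equation}
\sup_{\omega\in\R}\,(1+\omega^2)\big(|g(\omega)|+|g'(\omega)|\big)\leq C\|h\|_{C^4(\T^1)}.
\label{CONT}
\end{equation}
We say that $g$ has \emph{degree} at most $d$ if $b_n=0$ for $n>d$. It is then a rational function of $\omega$.

\section{Main results}
\subsection{Standing waves below the threshold}
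\begin{Thm}
Let $g_\star$ be a bounded even probability density which is nonincreasing on $\R^+$, and let $K_c=2/(\pi g_\star(0))$. Let $K\in(0,K_c)$ and $\epsilon\in(0,K_c-K)$. There exists a positive even rational probability density $g$, with $\|g-g_\star\|_{L^1}<\epsilon$, such that the following holds.

\smallskip
\noindent{\rm (i)} For every coupling in $(0,K_c-\epsilon]$, the criterion \eqref{STAB} holds and there is no partially locked state.

\smallskip
\noindent{\rm (ii)} At coupling $K$, there is a standing wave, with order parameter $R_*$ and period $T$. Moreover, there are an analytic density $\rho_*$ and a number $\delta_*>0$ such that every solution of \eqref{PDE} with $\|(\rho(0)-\rho_*)g\|_{L^1(\T^1\times\R)}<\delta_*$ satisfies
\[
\lim_{t\to+\infty}\ \inf_{\Theta,\tau\in\R}\ \sup_{s\in[0,T]}\big|R(t+s)-e^{i\Theta}R_*(\tau+s)\big|=0 .
\]
In particular, $R(t)$ does not tend to $0$.
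\label{MAIN}
\end{Thm}
The proof occupies Sections \ref{S-DENS} to \ref{S-END}. We first comment on the statement.
\begin{itemize}
\item On $\R^+$, the function $\widehat g$ is a polynomial times a decaying exponential, and the theorem of \cite{FGG16} applies to $g$. Small perturbations of the uniform state are therefore damped, and the system is bistable at coupling $K$. All derivatives of $\rho_*$ are bounded, so that smallness is the only hypothesis of that theorem which $\rho_*$ fails.
\item For this density, there is no oscillatory instability and no partially locked state with $\Omega\neq0$ at any coupling (Lemma \ref{CLASSICAL}), just as in the unimodal case.
\item When $g_\star$ is Gaussian, large perturbations are damped for every $K<K_c$ \cite{D16}. An arbitrarily small change of density in $L^1$ can thus bring the threshold for global damping arbitrarily close to $0$, without lowering either classical threshold by more than $\epsilon$.
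\item The construction is delicate. The density has high and narrow peaks, the linear damping at coupling $K$ is slow, and the standing wave has a small amplitude.
\end{itemize}

In Theorem \ref{MAIN}, the density is adapted to the coupling. If stability of the wave is not required, a single simple density works for a long interval of couplings. Let $g_{\rm a}(\omega)=\frac1\pi(1-\omega^2)^{-1/2}\mathbf 1_{|\omega|<1}$ be the arcsine law.
\begin{Thm}
For every $\epsilon\in(0,1)$, there is a smooth positive even probability density $g$, with $\|g-g_{\rm a}\|_{L^1}<\epsilon$, such that for every $K\in[\epsilon,1)$ the equation \eqref{PDE} has a standing wave. For every $K<1$, the criterion \eqref{STAB} holds and there is no partially locked state.
\label{ARCSINE}
\end{Thm}
This is proved in Section \ref{S-ARC}.

\subsection{Analysis of the two classical criteria}
Both criteria are controlled by the sign of $h$ and by the quantity
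\[
M(g)=\sup_{a>0}\int_{-1}^1g(ax)\sqrt{1-x^2}\,dx\ \geq\ \frac\pi2g(0).
\]
\begin{Lem}
Let $g\geq0$ be admissible and nonzero, with $h\geq0$ on $\R^+$.

\noindent{\rm (i)} In the open lower half plane, $\Gamma$ is real only on the imaginary axis, and there $\Gamma\leq\pi g(0)$.

\noindent{\rm (ii)} If $h>0$ on $(0,\infty)$, every partially locked state has $\Omega=0$. If in addition $KM(g)<1$, then \eqref{STAB} holds and there is no partially locked state.
\label{CLASSICAL}
\end{Lem}
{\sl Proof.} Cauchy's formula expresses $\Gamma$ through its imaginary part on $\R$:
\[
\Gamma(\mu)=2\int_{\R^+}\frac{\omega h(\omega)}{\omega^2-\mu^2}d\omega,\qquad\im\mu<0.
\]
This gives (i). If $h>0$ on $(0,\infty)$, then $\Gamma$ is not real on $\R\setminus\{0\}$. Hence \eqref{STAB} holds as soon as $2/K>\pi g(0)$.

Consider a partially locked state. After a rotation, its order parameter is $re^{i\Omega t}$ with $r>0$. Let $a=Kr$, $x=(\omega-\Omega)/a$ and $q(x)=\sqrt{(1-x^2)_+}$. For almost every $\omega$, the phase distribution is an invariant measure of $\dot\theta=a(x-\sin\theta)$. It is carried by the equilibria if $|x|\leq1$, and it is proportional to $|x-\sin\theta|^{-1}d\theta$ otherwise. In both cases, the mean of $\cos\theta$ is at most $q(x)$, and the mean of $\sin\theta$ is
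\[
x-\text{sign}(x)\sqrt{(x^2-1)_+}.
\]
The last function is the Hilbert transform of $q$. The Hilbert transform is skew-adjoint, so the reality of $r$ means that
\[
0=\int_\R h(\omega)\,q\Big(\frac{\omega-\Omega}a\Big)d\omega
=\int_{\R^+}h(\omega)\Big[q\Big(\frac{\omega-\Omega}a\Big)-q\Big(\frac{\omega+\Omega}a\Big)\Big]d\omega .
\]
If $\Omega\neq0$, the bracket has the sign of $\Omega$ and does not vanish identically. Hence $\Omega=0$. The bound on the mean of $\cos\theta$ then gives $r\leq aM(g)$, that is, $KM(g)\geq1$. \hfill$\Box$

\section{Dynamics of the order parameter}
In this section, $g$ is admissible. We write $c=2/K$ and $F=R/c$.

\subsection{The Riccati equation}
Along the characteristics of \eqref{PDE}, the point $e^{i\theta}$ solves
\begin{equation}
\dot z=i\omega z+F-\overline Fz^2 .
\label{RIC}
\end{equation}
We also consider this equation for complex $\omega$. It implies
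\begin{equation}
\frac d{dt}(1-|z|^2)=2(\im\omega)|z|^2-2\re(\overline Fz)(1-|z|^2).
\label{DISC}
\end{equation}
For $\im\omega\geq0$, the flow $\Psi_t(\cdot,\omega)$ of \eqref{RIC} therefore consists of M\"obius maps which send the closed unit disc into itself, and it is holomorphic in $\omega$. For real $\omega$, it transports the harmonic measure of a point $z$ to that of $\Psi_t(z,\omega)$. These facts underlie the Ott--Antonsen reduction \cite{MMS09,OA08}.

For a bounded holomorphic function $z=\sum_{n\geq0}z_nw^n$ on the upper half plane, let
\[
\ell(z)=\int_\R z\,g\,d\omega=\sum_{n\geq0}\gamma_nz_n,\qquad \gamma_n=\int_{-\pi}^{\pi}e^{in\varphi}\frac{g}{1+\cos\varphi}d\varphi .
\]
The $\gamma_n$ are real and decrease rapidly. The series thus defines $\ell(z)$ whenever $z_n$ grows at most polynomially. If $g$ has degree at most $d$, then $\gamma_n=0$ for $n\geq d$, and $\ell$ is a linear form on the finite dimensional algebra ${\cal A}=\C[w]/(w^d)$.

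The next lemma is a form of the attraction property of the Ott--Antonsen manifold \cite{DF18,OA09} which is suited to $L^1$ perturbations.
\begin{Lem}
Let $g\geq 0$, let $z^0$ be holomorphic near the closed upper half plane with $\sup_{\im\omega\geq0}|z^0|<1$, and let
\begin{equation}
\rho_*(\theta,\omega)=\frac1{2\pi}\frac{1-|z^0(\omega)|^2}{|e^{i\theta}-z^0(\omega)|^2}.
\label{POISSON}
\end{equation}
Consider a solution of \eqref{PDE} with initial density $\rho(0)$, and set $z(t,\omega)=\Psi_t(z^0(\omega),\omega)$. Then
\[
cF(t)=\ell(z(t))+e(t),\qquad\text{with}\quad|e(t)|\leq\|(\rho(0)-\rho_*)g\|_{L^1}.
\]
If $|F|\leq1/4$ at all times, then $e(t)\to0$ as $t\to+\infty$.
\label{ERROR}
\end{Lem}
{\sl Proof.} Let $f=(\rho(0)-\rho_*)g$. By Poisson's formula, the identity holds with
\[
e(t)=\int_{\T^1\times\R}\Psi_t(e^{i\theta},\omega)f(\theta,\omega)\,d\theta d\omega,
\]
and $|e(t)|\leq\|f\|_{L^1}$. The function $f$ has zero mean in $\theta$. By Wiener's theorem, the translates of the Cauchy density span a dense subspace of $L^1(\R)$. It is therefore enough to prove the decay when
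\[
f(\theta,\omega)=\frac{f_1(\theta)}{\pi(1+(\omega-\omega_0)^2)},\qquad \int_{\T^1} f_1\,d\theta=0.
\]
In this case, $e(t)=\int\Psi_t(e^{i\theta},\omega_0+i)f_1(\theta)d\theta$. The difference of two solutions $z,\tilde z$ of \eqref{RIC} has logarithmic derivative $i\omega-\overline F(z+\tilde z)$. For $\im\omega=1$ and solutions in the unit disc, its real part is at most $-1/2$. Hence $|e(t)|\leq2e^{-t/2}\|f_1\|_{L^1}$. \hfill$\Box$

\medskip
Standing waves will be obtained from periodic solutions of \eqref{RIC}.
\begin{Lem}
Let $F$ be real, continuous and $2\pi$-periodic with $\|F\|_\infty<1$, and let $\nu>0$. For $\im\omega>0$, the equation
\[
\nu\,\partial_\tau z=i\omega z+F(1-z^2)
\]
has a unique $2\pi$-periodic solution in the unit disc, which attracts all other solutions in the disc. The map ${\cal R}(F,\nu)=\ell(z)$ takes values in real continuous periodic functions, and is $C^\infty$ for the uniform norm. If $g\geq0$, $F$ is not constant and ${\cal R}(F,\nu)=cF$, then \eqref{PDE} has a standing wave with $R(t)=cF(\nu t)$.
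\label{PERIODIC}
\end{Lem}
{\sl Proof.} By \eqref{DISC}, the period map sends the closed disc into the open disc. It thus has a unique fixed point there, which is attracting and holomorphic in $\omega$. Uniqueness gives $z(\tau,-\overline\omega)=\overline{z(\tau,\omega)}$, so that $\ell(z)$ is real.

Evaluating \eqref{DISC} at a minimum of $1-|z|^2$ shows that $1-|z|^2\geq\kappa:=\im\omega/(1+\im\omega)$. By \eqref{DISC} again, the propagator of the linearized equation satisfies, for $\tau'\leq\tau$,
\[
\Big|\exp\frac1\nu\int_{\tau'}^\tau(i\omega-2Fz)\Big|\leq\frac{1-|z(\tau)|^2}{1-|z(\tau')|^2}\,e^{-(\tau-\tau')\im\omega/\nu}\leq\frac1\kappa e^{-(\tau-\tau')\im\omega/\nu}.
\]
The linearized operator is therefore invertible on periodic functions, and its inverse has norm at most $1/(\kappa\im\omega)$. By the implicit function theorem, $z$ is smooth in $(F,\nu)$. Differentiating the equation repeatedly, we see that each derivative is bounded by a power of $(1+|\omega|)^2/\im\omega$, locally uniformly in $\nu$. This quantity is comparable to $(1-|w|)^{-1}$. By Cauchy's estimates, each derivative of the Taylor coefficient $z_n$ grows at most polynomially in $n$. Hence ${\cal R}=\sum\gamma_nz_n$ is smooth.

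Finally, for almost every real $\omega$, the boundary values of $z$ solve the same equation and lie in the closed disc. Their harmonic measures (Dirac masses when $|z|=1$) form the required weak solution. \hfill$\Box$

\subsection{Amplitude equations}\label{S-AMPL}
In terms of $y=iz$ and ${\cal L}=-i\ell$, the closed system formed by \eqref{RIC} and $cF=\ell(z)$ reads
\begin{equation}
-i\dot y=\omega y+F+\overline Fy^2,\qquad cF={\cal L}y.
\label{SYS}
\end{equation}
It commutes with the rotations $y\mapsto e^{i\Theta}y$ and with the reflection $y(\omega)\mapsto-\overline{y(-\overline\omega)}$. By the definition of $\Gamma$,
\begin{equation}
{\cal L}\frac1{(\mu-\omega)^{n+1}}=\frac{(-1)^n}{n!}\Gamma^{(n)}(\mu)
\label{LRAT}
\end{equation}
for $\im\mu<0$. This extends to real $\mu$ by continuity, and to all $\mu\neq i$ when $g$ has finite degree.

Assume that the linearized problem has neutral modes of frequencies $\pm1$. More precisely, assume that
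\begin{equation}
\Gamma(1)=c,\qquad\Gamma'(1)\neq0,\qquad\Gamma(k)\neq c\ \text{ for }k=3,5,7 .
\label{HOPF}
\end{equation}
Let $A$ and $B$ be the amplitudes of the two modes. We consider the monomials $m=A^p\overline A^{p'}B^q\overline B^{q'}$ of degree $|m|\leq7$ for which $p-p'+q-q'=1$. The \emph{index} of $m$ is the odd integer $k(m)=p-p'-q+q'$. The monomials of index $1$, respectively $-1$, are $A$, respectively $B$, times a monomial in $|A|^2$ and $|B|^2$.

We solve \eqref{SYS}, up to terms of degree at least 9, in the form
\begin{equation}
y=\sum_my_m\,m,\qquad F=A+B+\sum_{|k(m)|\geq3}F_m\,m,\qquad\dot A=i\nu_1A,\qquad\dot B=i\nu_2B,
\label{ANSATZ}
\end{equation}
where
\[
\nu_1=1+\sum_{k(m)=1,\ |m|\geq3}\delta_m\frac mA,\qquad\nu_2=-1+\sum_{k(m)=-1,\ |m|\geq3}\delta_m\frac mB .
\]
Then $-i\dot m=\nu_mm$, with $\nu_m=p\nu_1-p'\overline{\nu_1}+q\nu_2-q'\overline{\nu_2}$. At degree one, we find
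\[
y_A=\frac1{1-\omega},\qquad y_B=\frac1{-1-\omega}.
\]
For $|m|\geq3$, let $N_m$ be the coefficient of $m$ in
\[
\overline Fy^2-\sum_{|m'|\geq3}\big(\nu_{m'}-k(m')\big)y_{m'}m' .
\]
It only involves coefficients of degree lower than $|m|$. With $k=k(m)$, the system \eqref{SYS} becomes
\begin{align}
y_m&=\frac{F_m+N_m}{k-\omega},&F_m&=\frac1{c-\Gamma(k)}\,{\cal L}\frac{N_m}{k-\omega}&&\text{if }|k|\geq3,\label{REC1}\\
y_m&=\frac{N_m}{k-\omega}-\frac{\delta_m}{(k-\omega)^2},&\delta_m&=-\frac1{\Gamma'(k)}\,{\cal L}\frac{N_m}{k-\omega}&&\text{if }|k|=1.\label{REC2}
\end{align}
This recursion determines all the coefficients. Each $y_m$ is a rational function which vanishes at infinity and has poles only at $\pm1,\pm3,\pm5,\pm7$. By uniqueness, the expansion is equivariant, the reflection acting by $(A,B)\mapsto(\overline B,\overline A)$.

The growth rate of $|A|$ is $-\im\nu_1$. For $m=A|B|^2$, one finds $\delta_m=-1$ whatever the density, so that $B$ does not affect this rate at cubic order. The following computation of the next orders is the core of the paper.
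\begin{Pro}
Assume \eqref{HOPF}, and assume that $h$ vanishes to order at least $6$ at $\omega=1$.

\noindent{\rm (i)} For some homogeneous cubic polynomial $P$, we have
\[
-\im\nu_1=\beta|B|^4+P(|A|^2,|B|^2),\qquad\beta=\frac{\pi^2g'(1)h(3)}{4|c-\Gamma(3)|^2}.
\]
{\rm (ii)} If $h$ also vanishes to order at least $8$ at $\omega=3,5,7$, then
\[
-\im\nu_1=-\alpha|A|^6,\qquad\alpha=\frac{h^{(6)}(1)}{144\,g'(1)}.
\]
\label{NF}
\end{Pro}

\subsection{Proof of Proposition \ref{NF}}
We have $\Gamma(\pm1)=c$ and $\Gamma'(1)=-\Gamma'(-1)=\pi g'(1)\in\R$. By \eqref{LRAT}, ${\cal L}$ takes a real value on any real rational function which vanishes at infinity and whose only poles are $\pm1$, of order at most 6. We call such functions \emph{neutral}.

\medskip
\noindent(i) For the cubic monomials of index $\pm1$, the function $N_m/(k-\omega)$ is neutral. Hence $\delta_m$ is real and $y_m$ is neutral.

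The other cubic monomials are $A^2\overline B$ and $\overline AB^2$, of indices $3$ and $-3$. We label their coefficients by $+$ and $-$. By symmetry, $\overline{F_-}=F_+$. We shall use twice the identity
\begin{equation}
\frac1{x^2(x+2)}=\frac1{2x^2}-\frac1{4x}+\frac1{4(x+2)}.
\label{PF}
\end{equation}
We have $N_+=(1-\omega)^{-2}$. Setting $Q=F_++\frac14$ and $x=1-\omega$, we get
\[
y_+=\frac Q{3-\omega}+\frac1{2(1-\omega)^2}-\frac1{4(1-\omega)}.
\]
The relation $cF_+={\cal L}y_+$ thus reads
\begin{equation}
Q\,\big(c-\Gamma(3)\big)=-\frac{\Gamma'(1)}2,\qquad\text{whence}\quad\im F_+=\im Q=2\beta .
\label{Q}
\end{equation}

Now let $m$ have degree 5 and index 1. Every contribution to $N_m/(1-\omega)$ which involves neither $F_\pm$ nor $y_\pm$ is neutral. By counting indices, we see that exactly two terms of $\overline Fy^2$ remain.

$\bullet$ The first is $2\overline A\cdot y_+A^2\overline B\cdot y_BB$, which contributes to $m=A|A|^2|B|^2$. Up to a real number, its contribution to ${\cal L}\frac{N_m}{1-\omega}$ is
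\[
{\cal L}\frac{2Q}{(3-\omega)(1-\omega)(-1-\omega)}=\frac Q4\big(\Gamma(3)-2\Gamma(1)+\Gamma(-1)\big)=\frac{\Gamma'(1)}8,
\]
by \eqref{Q}. This is real, and so is $\delta_m$.

$\bullet$ The second is $\overline{F_-}A\overline B^2\cdot y_B^2B^2$, which contributes to $m=A|B|^4$. By \eqref{PF} with $x=-1-\omega$, its contribution is
\[
F_+\,{\cal L}\frac1{(1+\omega)^2(1-\omega)}=-F_+\frac{\Gamma'(-1)}2=F_+\frac{\Gamma'(1)}2 .
\]
Hence $\im\delta_m=-\frac12\im F_+=-\beta$. This proves (i).

\medskip
\noindent(ii) We first claim that the poles of $y_m$ have order at most $|m|$, and that the pole at $\omega=1$ has order $|m|$ only if $m=A|A|^{2j}$. By induction, the poles of $N_m$ have order at most $|m|-1$. This order can only be reached at $\omega=1$ by a term $\overline{m_1}\,y_{m_2}m_2\,y_{m_3}m_3$ in which $m_1\in\{A,B\}$, and $m_2$ and $m_3$ are of the form $A|A|^{2j}$. Division by $k-\omega$ raises the order at $\omega=1$ only if $k=1$, which forces $m_1=A$. This proves the claim. It also shows that the leading coefficients for $j=0,1,2,3$ obey the Catalan recursion, and so are $1,1,2,5$. The symmetric statement holds at $\omega=-1$.

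Under the additional assumption, the poles at $\pm3,\pm5,\pm7$ give real contributions to \eqref{LRAT}. By induction on the degree, all the $F_m$, $\delta_m$ and $y_m$ are real, except for $m=A|A|^6$ and $m=B|B|^6$. For $m=A|A|^6$, only the term $5(1-\omega)^{-7}$ of $N_m/(1-\omega)$ has a non-real image. Therefore
\[
\im\delta_m=-\frac{5\im\Gamma^{(6)}(1)}{6!\,\Gamma'(1)}=\frac{h^{(6)}(1)}{144\,g'(1)},
\]
which proves (ii). \hfill$\Box$

\section{Construction of the attractor, proof of Theorem \ref{MAIN}}
We first build a density to which Proposition \ref{NF} (ii) applies. We then perturb it so that a weak linear damping, the gain $\beta|B|^4$ and the saturation $-\alpha|A|^6$ balance each other.

\subsection{A degenerate density}\label{S-DENS}
\begin{Lem}
Let $g_\star$ and $K$ be as in Theorem \ref{MAIN}. For every small $\delta>0$, there is an admissible function $g_0$ of finite degree, with Hilbert transform $h_0$, such that:

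\noindent{\rm (a)} $\inf(1+\omega^2)g_0>0$, $\|g_0-g_\star\|_{L^1}<\delta$, and $g_0<g_\star(0)+\delta$ on $[-\frac12,\frac12]$;

\noindent{\rm (b)} $|g_0(1)-\frac2{\pi K}|<\delta$, $g_0'(1)>0$, and $g_0(k)<g_0(1)$ for $k=0,3,5,7$;

\noindent{\rm (c)} $h_0\geq0$ on $\R^+$, and its positive zeros are $1,3,5,7$, of orders $6,8,8,8$.
\label{DENSITY}
\end{Lem}
{\sl Proof.} {\sl Step 1: regularization.} Truncate $g_\star$, mollify it with an even unimodal kernel of compact support, and add a small positive multiple of the Cauchy density. This gives a strictly unimodal admissible function $g_1$ which satisfies (a). By \eqref{HILB}, $h_1>0$ on $(0,\infty)$. We can thus write $\Gamma_1=|\Gamma_1|e^{-i\xi}$ on $\R$, where $\xi$ is smooth and odd, and $0<\xi<\frac\pi2$ on $(0,\infty)$.

\smallskip
\noindent{\sl Step 2: removal of the phase near $1,3,5,7$.} For each of these four values of $k$, take $\zeta_k\in C_c^\infty(\R,[0,1])$ equal to 1 near the origin. For small $\lambda>0$, set
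\[
\zeta(\omega)=\sum_k\zeta_k\Big(\frac{|\omega|-k}\lambda\Big),\qquad\Phi(\mu)=\frac1\pi\int_\R\frac{\zeta(\omega)\xi(\omega)}{\mu-\omega}d\omega,\qquad\Gamma_2=\Gamma_1e^{\Phi}.
\]
The function $\Gamma_2$ is holomorphic in the lower half plane and smooth up to the compactified real axis. It vanishes at infinity and satisfies $\Gamma_2(-\omega)=\overline{\Gamma_2(\omega)}$ on $\R$. It is therefore associated by \eqref{SERIES} with an admissible function $g_2$. On $\R$, we have $\im\Phi=\zeta\xi$, and hence
\[
\Gamma_2=|\Gamma_1|\,e^{\re\Phi}\,e^{-i(1-\zeta)\xi}.
\]
It follows that $g_2>0$, that $h_2\geq0$ on $\R^+$, and that $h_2$ vanishes near $1,3,5,7$.

The function $\re\Phi$ is the Hilbert transform of $\zeta\xi$, and the Hilbert transform commutes with translations and dilations. As $\lambda\to0$, the function $\re\Phi$ therefore stays uniformly bounded, and it tends to $0$ uniformly away from the points $\pm k$. By dominated convergence, $g_2$ satisfies (a) for small $\lambda$. The same scaling gives
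\[
\re\Phi(k)\to-\frac{\xi(k)}\pi\,\text{p.v.}\!\int_\R\frac{\zeta_k(x)}xdx,\qquad
\lambda\re\Phi'(1)\to\frac{\xi(1)}\pi\int_\R\frac{1-\zeta_1(x)}{x^2}dx>0 .
\]
The principal value can be given any real value, by dilating the two halves of an even cutoff function by different factors. We choose the $\zeta_k$ so that
\[
g_2(1)\to\frac2{\pi K},\qquad g_2(k)\to\frac1{\pi K}\ \text{ for }k=3,5,7 .
\]
Moreover, $g_2'(1)\to+\infty$, and $\frac2{\pi K}>g_\star(0)+2\delta$ for small $\delta$ because $K<K_c$. Hence $g_2$ satisfies (b) for small $\lambda$.

\smallskip
\noindent{\sl Step 3: polynomial approximation.} Let $\varphi_k=2\arctan k$ and
\[
\Pi(\varphi)=\sin\varphi\,\cos^6\varphi\prod_{k=3,5,7}(\cos\varphi-\cos\varphi_k)^8 .
\]
The quotient $h_2/\Pi$ is a smooth, even, nonnegative periodic function. Approximate it in $C^4$ by a strictly positive even trigonometric polynomial $p$, and let $h_0=\Pi p$. Then (c) holds, and (a) and (b) persist by \eqref{CONT}. \hfill$\Box$

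\subsection{An attracting periodic orbit}\label{S-ORBIT}
For small real parameters $b$ and $\eta$, let $g$ be the admissible function with Hilbert transform
\[
h=h_0+b\sin\varphi\cos^6\varphi+\eta\sin\varphi,\qquad\text{and let}\quad c=\pi g(1).
\]
Its degree is bounded by a fixed integer $d$. Hence \eqref{SYS} defines a polynomial differential equation on ${\cal A}=\C[w]/(w^d)$, in which $\omega$ stands for the element $i(1-w)/(1+w)$. This equation depends smoothly on $(b,\eta)$.
\begin{Pro}
For every small $\sigma>0$, there are positive parameters $b=O(\sigma^2)$ and $\eta=O(\sigma^6)$ for which \eqref{SYS} has a periodic solution $y_*=O(\sigma)$ in ${\cal A}$, whose field $F_*$ is real and not constant. The set ${\cal T}=\{e^{i\Theta}y_*(t):\Theta,t\in\R\}$ is asymptotically stable.
\label{ORBIT}
\end{Pro}
{\sl Proof.} The linear part of \eqref{SYS} is $\dot y=iLy$, with $Ly=\omega y+c^{-1}{\cal L}y$. The element $\omega-i$ is nilpotent, and the second term has rank one. Hence
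\[
\det(\mu-L)=(\mu-i)^d\big(1-\Gamma(\mu)/c\big).
\]
Let first $b=\eta=0$. By Lemma \ref{CLASSICAL} (i) and property (b), the equation $\Gamma=c$ has no root with $\im\mu<0$. By (b) and (c), its only real roots are $\pm1$, and they are simple. Thus \eqref{HOPF} holds, and all the other eigenvalues of $iL$ have a negative real part.

For small $(b,\eta)$, the two roots become $\mu_1$ and $\mu_2=-\overline{\mu_1}$. Since $\Gamma(1)=c-i\pi\eta$, we have
\begin{equation}
\mu_1=1+\frac{i\eta}{g_0'(1)}+O\big(|\eta|(|b|+|\eta|)\big).
\label{MU}
\end{equation}
The recursion of Section \ref{S-AMPL} can still be carried out in ${\cal A}$. The frequencies $\pm1$ are replaced by $\mu_1$ and $\mu_2$, and $k(m)$ is replaced by $\mu_m=p\mu_1-p'\overline{\mu_1}+q\mu_2-q'\overline{\mu_2}$. The denominators become $c-\Gamma(\mu_m)$ and ${\cal L}\big((\mu_j-\omega)^{-1}(\mu_m-\omega)^{-1}\big)$, and they are nonzero by continuity. The coefficients of \eqref{ANSATZ} are therefore smooth functions of $(b,\eta)$.

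We now apply the equivariant center manifold theorem, with $(b,\eta)$ as additional variables \cite{Ca81,HI11}. It gives a locally attracting invariant manifold of class $C^{10}$. The expansion \eqref{ANSATZ} solves the equation up to terms of degree 9. By the approximation theorem for center manifolds, the manifold is therefore given by this expansion, and the dynamics on it by $\dot A=i\nu_1A$ and $\dot B=i\nu_2B$, up to equivariant remainders which vanish to order 9 at $(A,B,b,\eta)=0$.

When $\eta=0$, Proposition \ref{NF} (i) applies and gives $\beta=\beta_1b+O(b^2)$ with $\beta_1>0$. When $b=0$ as well, part (ii) applies with $\alpha>0$. We choose
\[
b=\frac{5\alpha}{4\beta_1}\sigma^2,\qquad\eta=\frac{\alpha g_0'(1)}4\sigma^6 .
\]
Together with \eqref{MU}, this yields, for $A,B=O(\sigma)$,
\[
-\im\nu_1=-\frac\alpha4\sigma^6+\frac{5\alpha}4\sigma^2|B|^4-\alpha|A|^6+O(\sigma^8).
\]
Let $|A|^2=\sigma^2u$, $|B|^2=\sigma^2v$ and $\psi=\arg A-\arg B$. By rotation invariance, these three variables obey a closed system. Near $u=v=1$, it reads
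\begin{align*}
\dot u&=\tfrac\alpha2\sigma^6\,u\,(-1+5v^2-4u^3)+O(\sigma^8),\\
\dot v&=\tfrac\alpha2\sigma^6\,v\,(-1+5u^2-4v^3)+O(\sigma^8),\\
\dot\psi&=2+O(\sigma^2),
\end{align*}
with remainders estimated in $C^1$. The return map to the section $\psi=0$ is thus $\text{Id}+\frac{\pi\alpha}2\sigma^6X+O(\sigma^8)$ in $C^1$, where
\[
X(u,v)=\begin{pmatrix}u(-1+5v^2-4u^3)\\ v(-1+5u^2-4v^3)\end{pmatrix},\qquad X(1,1)=0,\qquad DX(1,1)=\begin{pmatrix}-12&10\\10&-12\end{pmatrix}.
\]
The eigenvalues of this matrix are $-2$ and $-22$. For small $\sigma$, the return map therefore has a unique fixed point near $(1,1)$, and this point is linearly attracting. The corresponding rotation invariant set ${\cal T}$ is asymptotically stable in the center manifold, and hence in ${\cal A}$.

The reflection acts by $(u,v,\psi)\mapsto(v,u,\psi)$, so the fixed point has $u=v$. After a rotation, it is represented by $A=B>0$. This point lies in the invariant set $\{B=\overline A\}$, on which $F$ is real and $\psi=2\arg A$. Its orbit $y_*$ closes after two returns, and $F_*=2\re A+O(\sigma^3)$ is not constant. \hfill$\Box$

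\subsection{End of the proof of Theorem \ref{MAIN}}\label{S-END}
Take $\sigma$ so small that $g$ still satisfies (a) and (b) of Lemma \ref{DENSITY}, and that $|F_*|\leq1/8$. We first work with this function $g$ and with the coupling $2/c$.

\smallskip
\noindent{\sl The classical criteria.} Since $b,\eta>0$, we have $h>0$ on $(0,\infty)$. In the definition of $M(g)$, use the pointwise bound in (a) when $a\leq\frac12$, and the $L^1$ bound when $a\geq\frac12$. This gives
\begin{equation}
M(g)\leq\frac\pi2g_\star(0)+2\delta=\frac1{K_c}+2\delta .
\label{MBOUND}
\end{equation}

\noindent{\sl The standing wave.} Let $T$ be the period of $y_*$, and let $z_*=-iy_*$. Let $\tilde z(t,\omega)$ be the solution of \eqref{RIC} with $F=F_*$ and $\tilde z(0,\omega)=0$. It is holomorphic near the closed upper half plane. By \eqref{DISC}, it satisfies $|\tilde z(t)|\leq\tanh\int_0^t|F_*|<1$ there.

Both $z_*$ and the class of $\tilde z$ solve \eqref{RIC} in ${\cal A}$, with the same field $F_*$. Equip ${\cal A}$ with the algebra norm $\sum|z_n|r^n$, where $r>0$ is so small that $\|\omega-i\|\leq\frac12$. Then $\|e^{i\omega t}\|\leq e^{-t/2}$. Since $F_*=O(\sigma)$, both solutions remain $O(\sigma)$. For small $\sigma$, their difference thus tends to $0$ in ${\cal A}$.

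Consequently, the periodic solution associated with $F_*$ by Lemma \ref{PERIODIC} has class $z_*$. Since $\ell(z_*)=cF_*$, that lemma provides a standing wave with $R_*=cF_*$.

\smallskip
\noindent{\sl Its basin.} Let $z^0=\tilde z(nT,\cdot)$ for a large integer $n$, and define $\rho_*$ by \eqref{POISSON}. Consider a solution of \eqref{PDE} with $\|(\rho(0)-\rho_*)g\|_{L^1}<\delta_*$, and let $z(t)$ be as in Lemma \ref{ERROR}. The class $y(t)$ of $iz(t)$ in ${\cal A}$ satisfies
\[
-i\dot y=\omega y+F+\overline Fy^2,\qquad cF={\cal L}y+e(t),\qquad|e(t)|<\delta_* ,
\]
and $y(0)$ is as close to ${\cal T}$ as we wish.

An asymptotically stable compact set has a smooth strict Lyapunov function. For $n$ large and $\delta_*$ small, $y(t)$ therefore stays in a small sublevel set of this function, and $|F|\leq\frac14$ at all times. Lemma \ref{ERROR} now gives $e(t)\to0$. The same Lyapunov function then shows that $\text{dist}(y(t),{\cal T})\to0$. Continuous dependence on time intervals of length $T$ yields the limit in (ii).

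\smallskip
\noindent{\sl Normalization.} As $\delta\to0$, the mass of $g$ tends to $1$, and $2/c=2/(\pi g(1))$ tends to $K$. Divide $g$ by its mass. Then change the time unit, by a factor close to $1$, so that the coupling is exactly $K$. Dilations act continuously on $L^1$, so the new density is within $\epsilon$ of $g_\star$ when $\delta$ is small. These operations multiply $M(g)$ by a factor close to $1$. By \eqref{MBOUND}, the new density thus satisfies $(K_c-\epsilon)M(g)<1$, and Lemma \ref{CLASSICAL} gives (i). \hfill$\Box$

\subsection{Proof of Theorem \ref{ARCSINE}}\label{S-ARC}
For the arcsine law, $\Gamma(\mu)=(1-\mu^2)^{-1/2}$. Its Hilbert transform vanishes on $(-1,1)$ and is positive on $(1,\infty)$. Moreover, $M(g_{\rm a})\leq1$, since the integral which defines $M$ is at most $2/\pi$ for $a\leq1$, and at most $1/a$ for $a\geq1$.

Let $g_0$ be the average of $\lambda^{-1}g_{\rm a}(\cdot/\lambda)$ against a smooth probability density in $\lambda$, supported in $[1,1+\delta]$. It is smooth with compact support, and $g_0'>0$ on $(0,1)$. Its Hilbert transform is nonnegative on $\R^+$, zero on $[-1,1]$ and positive on $(1+\delta,\infty)$. Fix $\delta<\frac12$ so small that $\|g_0-g_{\rm a}\|_{L^1}<\epsilon/2$, and that every $c\in[2,2/\epsilon]$ equals $\pi g_0(\nu_0)$ for some $\nu_0=\nu_0(c)\in(\frac12,1)$. Set
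\[
g=(1-\eta)g_0+\frac\eta{\pi(1+\omega^2)} .
\]
For small $\eta>0$, we have $h>0$ on $(0,\infty)$ and $M(g)\leq1$. Lemma \ref{CLASSICAL} gives the last assertion of the theorem. It remains to solve ${\cal R}(F,\nu)=cF$ for every $c\in[2,2/\epsilon]$.

We work in the space of real continuous functions with $F(\tau+\pi)=-F(\tau)$. The map ${\cal R}$ preserves this space and is odd in $F$. Its differential at $F=0$ multiplies $e^{ik\tau}$ by $\Gamma(k\nu)=O(1/|k|)$. It is the convolution with an $L^2$ function, and is therefore compact. For $\eta=0$ and odd $k$ with $|k|\geq3$, the number $\Gamma(k\nu_0)$ is not real, and so differs from $c$.

Write $F=2a\cos\tau+F^\perp$, where $a\in\R$ and $F^\perp$ has no Fourier modes $\pm1$. The implicit function theorem solves the components $|k|\geq3$ of the equation for $F^\perp$. The first Fourier coefficient of ${\cal R}-cF$ then takes the form
\[
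a\,{\cal B}(a,\nu,c,\eta),\qquad\text{with}\quad{\cal B}(0,\nu,c,\eta)=\Gamma(\nu)-c,
\]
where ${\cal B}$ is smooth and even in $a$. Since $g_0'(\nu_0)>0$, the equation $\re{\cal B}=0$ determines $\nu=\nu(a,c,\eta)$ near $\nu_0$. Let $J(a,c,\eta)$ be the resulting value of $\im{\cal B}$. By compactness, $J$ is defined and smooth for small $(a,\eta)$ and all $c\in[2,2/\epsilon]$. For $\eta>0$, we have
\begin{equation}
J(0,c,\eta)=-\pi h(\nu)<0 .
\label{JNEG}
\end{equation}

For $\eta=0$, we use Section \ref{S-AMPL} and Proposition \ref{NF} (i), rescaled so that the neutral frequencies are $\pm\nu_0$. The coefficient $\beta$ is positive, because $g_0'(\nu_0)>0$ and $h_0(3\nu_0)>0$. In \eqref{ANSATZ}, put $A=ae^{i\tau}$ and $B=\overline A$, and keep the monomials of degree at most 5. Let $\tilde F$ be the resulting field, and let $\tilde\nu$ be the real part of the resulting frequency $\nu_1$.

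Consider the periodic solution of Lemma \ref{PERIODIC} for $(\tilde F,\tilde\nu)$. Its Taylor coefficients in $a$, up to degree 5, are given by \eqref{REC1} and \eqref{REC2}, except that $\delta_m$ is replaced by $\re\delta_m$ in the formula for $y_m$. For index $1$, this only affects $m=A|B|^4$, for which we now have ${\cal L}y_m=-i\im\delta_m\,\Gamma'(\nu_0)=i\beta\Gamma'(\nu_0)$. Hence
\[
{\cal R}(\tilde F,\tilde\nu)-c\tilde F=2\re\big(i\pi\beta g_0'(\nu_0)\,a^5e^{i\tau}\big)+O(a^7).
\]
Thus $(\tilde F,\tilde\nu)$ solves the equations for $F^\perp$ up to $O(a^7)$, and the equation $\re{\cal B}=0$ up to $O(a^6)$. It follows that
\[
J(a,c,0)=\pi\beta g_0'(\nu_0)\,a^4+O(a^6),
\]
uniformly in $c$. Fix a small $a_0>0$ such that $J(a_0,c,0)>0$ for all $c\in[2,2/\epsilon]$. This inequality persists for small $\eta>0$. By \eqref{JNEG}, for every such $c$, the function $J(\cdot,c,\eta)$ has a zero in $(0,a_0)$. Lemma \ref{PERIODIC} turns this zero into a standing wave at coupling $K=2/c$. \hfill$\Box$

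\begin{thebibliography}{99}
\bibitem{A05} J.A. Acebr\'on, L.L. Bonilla, C.J. P\'erez Vicente, F. Ritort and R. Spigler, The Kuramoto model: a simple paradigm for synchronization phenomena, Rev. Mod. Phys. 77 (2005).
\bibitem{BCM16} D. Benedetto, E. Caglioti and U. Montemagno, Exponential dephasing of oscillators in the kinetic Kuramoto model, J. Stat. Phys. 162 (2016).
\bibitem{BPS98} L.L. Bonilla, C.J. P\'erez Vicente and R. Spigler, Time-periodic phases in populations of nonlinearly coupled oscillators with bimodal frequency distributions, Physica D 113 (1998).
\bibitem{Ca81} J. Carr, Applications of Centre Manifold Theory, Springer (1981).
\bibitem{C15} H. Chiba, A proof of the Kuramoto conjecture for a bifurcation structure of the infinite-dimensional Kuramoto model, Ergodic Theory Dynam. Systems 35 (2015).
\bibitem{C94} J.D. Crawford, Amplitude expansions for instabilities in populations of globally-coupled oscillators, J. Stat. Phys. 74 (1994).
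\bibitem{D16} H. Dietert, Stability and bifurcation for the Kuramoto model, J. Math. Pures Appl. 105 (2016).
\bibitem{DF18} H. Dietert and B. Fernandez, The mathematics of asymptotic stability in the Kuramoto model, Proc. R. Soc. A 474 (2018).
\bibitem{DFG18} H. Dietert, B. Fernandez and D. G\'erard-Varet, Landau damping to partially locked states in the Kuramoto model, Comm. Pure Appl. Math. 71 (2018).
\bibitem{FGG16} B. Fernandez, D. G\'erard-Varet and G. Giacomin, Landau damping in the Kuramoto model, Ann. Henri Poincar\'e 17 (2016).
\bibitem{HI11} M. Haragus and G. Iooss, Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems, Springer (2011).
\bibitem{K84} Y. Kuramoto, Chemical Oscillations, Waves, and Turbulence, Springer (1984).
\bibitem{L05} C. Lancellotti, On the Vlasov limit for systems of nonlinearly coupled oscillators without noise, Transport Theory Statist. Phys. 34 (2005).
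\bibitem{M09} E.A. Martens, E. Barreto, S.H. Strogatz, E. Ott, P. So and T.M. Antonsen, Exact results for the Kuramoto model with a bimodal frequency distribution, Phys. Rev. E 79 (2009).
\bibitem{MMS09} S.A. Marvel, R.E. Mirollo and S.H. Strogatz, Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action, Chaos 19 (2009).
\bibitem{OW13} O.E. Omel'chenko and M. Wolfrum, Bifurcations in the Sakaguchi--Kuramoto model, Physica D 263 (2013).
\bibitem{OA08} E. Ott and T.M. Antonsen, Low dimensional behavior of large systems of globally coupled oscillators, Chaos 18 (2008).
\bibitem{OA09} E. Ott and T.M. Antonsen, Long time evolution of phase oscillator systems, Chaos 19 (2009).
\bibitem{PM09} D. Paz\'o and E. Montbri\'o, Existence of hysteresis in the Kuramoto model with bimodal frequency distributions, Phys. Rev. E 80 (2009).
\bibitem{S00} S.H. Strogatz, From Kuramoto to Crawford: exploring the onset of synchronization in populations of coupled oscillators, Physica D 143 (2000).
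\bibitem{SMM92} S.H. Strogatz, R.E. Mirollo and P.C. Matthews, Coupled nonlinear oscillators below the synchronization threshold: relaxation by generalized Landau damping, Phys. Rev. Lett. 68 (1992).
\end{thebibliography}

\end{document}
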